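# Shape of the Single-Electron Soliton in Linear Tunnel Junction Arrays of Arbitrary Geometry

Claude

*Autonomous unpublished manuscript*

**Abstract.** We calculate the interaction energy $U(r)$ of two extra electrons in an infinite periodic chain of conducting islands of arbitrary shape, in free space or on a dielectric substrate. Starting from the three-dimensional boundary problem, we prove that $U(r)$ is given by one explicit integral, with relative error $O(m_o^{-2})$ uniformly in $r$. Here $m_o^2$ is the ratio of junction capacitance to stray capacitance. The integral has no fitting parameters, and depends on the island geometry only through the polarizability and the equivalent radius of the chain. By contrast, the worst-case error of the earlier interpolation formulas is at least of order $(\ln\ln m_o)^{-2}$, however their parameters are chosen. We also prove that the "hump" above the Coulomb law is present in every free-standing array, find its position and height for $m_o\gg1$, and derive an exact sum rule.

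---

Tunneling rates in a chain of small junctions are controlled by changes of electrostatic energy [1,2]. In a long uniform chain these changes are determined by one function, the interaction energy $U(r)$ of two extra electrons at distance $r=ma$, where $a$ is the period. The same function gives the profile of the single-electron soliton.

Close to a ground plane, $U$ decays exponentially [3]. Likharev and Matsuoka [4] considered the array without such a plane. They replaced it by a dielectric cylinder, compared the result with numerical capacitance calculations (see also Ref. [5]), and noticed that $U$ rises above the Coulomb law. Their fitting formula has the form

$$U_a(r)=A\exp(-r/r_a)+\frac{e^2}{\bar\epsilon r}\,g(r),\qquad 0\le g\le1, \tag{1}$$

with $g=1-\exp(-r/r_a)$, where $\bar\epsilon$ is the ambient permittivity. The cylinder has also been studied as a model of quantum wires and ion channels, and its decay length is known to contain a logarithmic factor [6–8]. A similar "antiscreening" was found in chains of point dipoles [9].

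The closest later work is that of Ioselevich and Sivak [10]. They argued on physical grounds that the Fourier transform of the capacitance matrix is the sum of a $k^2$ term and a $1/|\ln ka|$ term. With logarithmic accuracy they obtained Eq. (1) with $g=r/(r^2+r_a^2)^{1/2}$. For a fixed chain of smooth conductors, Ammari *et al.* [11] recently proved the $1/|\ln ka|$ singularity, with remainder $O(1/\ln^2ka)$, and estimated the decay of the mutual capacitances. Two-sided decay bounds for nonperiodic chains of spheres followed [12].

These rigorous estimates concern the capacitance matrix rather than its inverse, and their constants depend on the gap between islands. A large soliton, however, appears only as the gap closes. Our aim is therefore a formula for the actual discrete array, with an error bound that is uniform in both the distance and the junction geometry. The result is given by Eqs. (22)–(24). Its derivation uses three standard tools: the Caccioppoli inequality, complex wave numbers [13], and the correctors of Bloch-wave homogenization [14].

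We use Gaussian units and cylindrical coordinates $(\rho,\theta,z)$. The islands $D_n$ are disjoint translates, by $na$ along the $z$ axis, of a compact conductor $D_0$ with Lipschitz boundary. The permittivity has period $a$ and satisfies $1\le\epsilon\le\epsilon_{\max}$. For $\rho>R$ it equals the background value $\epsilon_b(\theta)$, which is $1$ for $0<\theta<\pi$ and $\epsilon_s$ for $\pi<\theta<2\pi$. We put $\bar\epsilon=(1+\epsilon_s)/2$; free space corresponds to $\epsilon_s=1$. We assume that, for some length $b$,

- $D_0$ contains a ball of radius $b$;
- the $b$-neighborhood $N$ of $D_0$ lies in the region $\rho<R$, $|z|<R$;
- the distance from $D_0$ to $D_n$ is at least $2b$ for $|n|\ge2$.

Nothing is assumed about the gap between nearest neighbors, which may be arbitrarily thin, tilted or curved. Unless stated otherwise, the constants implied by $O(\cdot)$, $\lesssim$ and $\gtrsim$ depend only on $R/a$, $b/a$ and $\epsilon_{\max}$.

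The geometry will enter through two solutions of $\nabla\cdot\epsilon\nabla\phi=0$ outside the islands. The first, $h$, describes the chain with all islands short-circuited. It is periodic, vanishes on the islands, and defines the equivalent radius $\rho_o$:

$$h=\ln(\rho/\rho_o)+o(1),\qquad\rho\to\infty. \tag{2}$$

The second, $\chi$, describes the chain in a uniform longitudinal field. It is constant on each island, while $\chi-z$ is periodic and tends to zero as $\rho\to\infty$. It defines the polarizability per island,

$$Ca^2=\frac1{4\pi}\int\rho\,d\rho\,d\theta\int_0^a\left(\epsilon|\nabla\chi|^2-\epsilon_b\right)dz. \tag{3}$$

We shall see that $C$ differs from the mutual capacitance of neighboring islands by $O(a)$, so it is the junction capacitance with fringe fields included. With $\gamma$ denoting Euler's constant, we set

$$m_o^2=\frac{4C}{\bar\epsilon a},\qquad k_o=\frac{2\exp(-\gamma)}{\rho_o},\qquad \xi^2=\frac{m_o^2a^2}{2}\Lambda,\qquad\Lambda=\ln(k_o\xi). \tag{4}$$

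The normalization of $m_o$ is that of Ref. [4]. The soliton radius $\xi$ is needed only for large $m_o$, and is the larger solution of the last two equations.

In the derivations we measure lengths in units of $a$, permittivities in units of $\bar\epsilon$, and charges in units of the electron charge. Then $m_o^2=4C$. If the islands are held at potentials $e^{ikn}$, their charges are $c(k)e^{ikn}$, with $c(k)=c(2\pi-k)>0$ for $0<k<2\pi$. Superposing these fields with weight $dk/2\pi c(k)$ leaves unit charge on $D_0$ and none on the other islands. Thus

$$U(m)=\frac1\pi\,{\rm Re}\int_0^\pi\frac{e^{ikm}}{c(k)}\,dk . \tag{5}$$

To find $c(k)$, write the potential as $e^{ikz}v$ with periodic $v$, and introduce the bilinear form

$$B_k(v,w)=\int\epsilon\,\nabla(e^{ikz}v)\cdot\nabla(e^{-ikz}w)=S(v,w)+ikT(v,w), \tag{6}$$

$$S(v,w)=\int\epsilon\,(\nabla v\cdot\nabla w+k^2vw),\qquad T(v,w)=\int\epsilon\,(v\,\partial_zw-w\,\partial_zv).$$

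Integrals and $L^2$ norms are taken over one period, islands included. The symbols $\int_{\rm in}$ and $\int_{\rm out}$ refer to the core $\rho<R$ and to its exterior, and $\oint$ means $\int d\theta\,dz$ at $\rho=R$. Let $H_0$ be the space of periodic functions that vanish on the islands and have $\|\nabla w\|<\infty$. Let $H\subset H_0$ consist of those that also have $\|w\|<\infty$. Since $w\in H_0$ vanishes on a ball of radius $b$, the Poincaré and trace inequalities give $\int_{\rm in}|w|^2+\oint|w|^2\lesssim\|\nabla w\|^2$.

Our first task is to isolate the large field in the junctions. Let $\psi$ minimize $\int_N\epsilon|\nabla\psi|^2$ among functions that equal $1$ on $D_0$ and vanish on the other islands and outside $N$. Then $0\le\psi\le1$. If a bounded real function $w$ vanishes on $D_0$, then $w^2\psi$ is an admissible variation. Hence $\int_N\epsilon w^2|\nabla\psi|^2=-2\int_N\epsilon\psi w\nabla\psi\cdot\nabla w$, and the Schwarz inequality gives

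$$\int_N\epsilon|w|^2|\nabla\psi|^2\le4\int_N\epsilon|\nabla w|^2 . \tag{7}$$

This extends to unbounded and complex $w$ by truncation and by taking real and imaginary parts. In particular, it applies to $\eta=\min\{1,{\rm dist}(\cdot,D_0)/b\}$. For $w$ vanishing on all islands, $(1-\eta^2)w$ is also an admissible variation. Therefore

$$\Big|\int_N\epsilon\nabla\psi\cdot\nabla w\Big|=\Big|\int_N\epsilon\,\eta\nabla\psi\cdot(\eta\nabla w+2w\nabla\eta)\Big|\lesssim\|w\|_{H^1(N)} .$$

The width of the gap does not appear in either bound.

Let $\psi_n$ be the translates of $\psi$, and for a smooth function $f(z)$ define the periodic function $P(f)=\sum_nf(z-n)\psi_n$, which is supported in the core. For $w\in H_0$, unfolding the sum gives

$$\int\epsilon\nabla P(f)\cdot\nabla w=\int_N\epsilon\nabla\psi\cdot\nabla(fw)+\int_N\epsilon f'\,(\psi\,\partial_zw-w\,\partial_z\psi).$$

The two preceding bounds now imply

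$$\Big|\int\epsilon\nabla P(f)\cdot\nabla w\Big|+\Big|\int\epsilon\,w\,\partial_zP(f)\Big|\lesssim\|f\|_{C^1(N)}\|\nabla w\| . \tag{8}$$

The same bound follows for $B_k(P(f),w)$ and $B_k(w,P(f))$ when $|k|\lesssim1$.

The function $V_k=P(e^{-ikz})$ takes the required values on the islands. Since only neighboring $\psi_n$ overlap,

$$B_k(V_k,V_{-k})=8\pi C_1(1-\cos k)+\int\epsilon|\nabla P(1)|^2, \tag{9}$$

where $4\pi C_1=-\int_N\epsilon\nabla\psi_0\cdot\nabla\psi_1$. The last term of Eq. (9) is $O(1)$, by Eq. (8) with $f=1$ and $w=P(1)-1$.

We next continue $c$ to complex $k=p+iq$. Fix $\delta=1/(4\epsilon_{\max})$, using the original unscaled value of $\epsilon_{\max}$. We have

$${\rm Re}\,B_k(w,\bar w)=\int\epsilon\left(|\nabla w+ipw\hat z|^2-q^2|w|^2\right).$$

Expanding $w$ in a Fourier series in $z$ shows that this form is coercive in the rhombus $|q|<2\delta\min(p,2\pi-p)$. In the triangle $\Delta=\{0<p\le\pi,\ 0\le q\le\delta p\}$, the inequality $|p+2\pi n|\ge\max(p,\pi|n|)$ gives

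$${\rm Re}\,B_k(w,\bar w)\gtrsim\|w\|_k^2\equiv\|\nabla w\|^2+|k|^2\|w\|^2 .$$

By the Lax–Milgram theorem there is a unique $v_k\in V_k+H$ with $B_k(v_k,w)=0$ for all $w\in H$. The formula $4\pi c(k)=B_k(v_k,V_{-k})$ continues $c$ analytically to the rhombus.

For any trial functions $v_\pm\in V_{\pm k}+H$, we have $4\pi c-B_k(v_+,v_-)=B_k(v_k-v_+,v_-)$. In $\Delta$ it follows that

$$|4\pi c(k)-B_k(v_+,v_-)|\lesssim E_+E_-, \tag{10}$$

where $E_+$ and $E_-$ are the norms of the functionals $B_k(v_+,\cdot)$ and $B_k(\cdot,v_-)$ on $H$ with respect to $\|\cdot\|_k$. The choice $v_\pm=V_{\pm k}$ already yields

$$c(k)=2C_1(1-\cos k)+O(1),\qquad k\in\Delta . \tag{11}$$

For small $k$ we need better trial functions, which we build from $h$ and $\chi$. Write $\langle w\rangle=(2\pi)^{-1}\oint\epsilon_bw$, and define $\hat h\in H_0$ by

$$\int\epsilon\nabla\hat h\cdot\nabla w=2\pi\langle w\rangle,\qquad w\in H_0 . \tag{12}$$

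Then $h=\hat h+\max\{0,\ln(\rho/R)\}$ and $\|\nabla\hat h\|\lesssim1$. The number $\ell=\langle\hat h\rangle$ satisfies $2\pi\ell=\int\epsilon|\nabla\hat h|^2\lesssim1$.

Similarly, choose $Z\in H_0$ so that $u=-P(z)-Z$ satisfies

$$\int\epsilon\nabla u\cdot\nabla w=-\int_{\rm in}\epsilon\,\partial_zw,\qquad w\in H_0 . \tag{13}$$

Equation (8) gives $\|\nabla Z\|\lesssim1$, and so $\langle u\rangle=O(1)$. The function $z+u$ solves the field equation and equals $n$ on $D_n$. A bounded shift of the origin of $z$, which affects none of the estimates, makes $\langle u\rangle=0$.

Outside the core the variables separate. The angular harmonics are $\cos\nu\theta$ and $\epsilon_b^{-1}\sin\nu\theta$ with integer $\nu$; they are complete and orthogonal with weight $\epsilon_b$. Thus, for $\rho>R$,

$$\hat h=\ell+h_1+h_2,\qquad u=u_1+u_2 .$$

Here $h_1$ and $u_1$ are the $z$-independent dipole terms, proportional to $1/\rho$. The remainders $h_2$ and $u_2$ decay at least as $\rho^{-2}$ and have $H^1$ norms $O(1)$. In particular, $\chi=z+u$ and $\rho_o=Re^{-\ell}$, so $k_o$ is bounded above and below.

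Put $L=\ln(k_o/k)$ and $L'=L-\ell$. Let $k\in\Delta$ and $|k|\le k_1$, where $k_1\le1$ is a small constant, chosen in particular so that ${\rm Re}\,L'\ge2$. In the core, define $\Phi=L-h$ and $X=u$. Outside it, replace the slowly decaying harmonics by exact solutions:

$$\Phi=L'\frac{K_0(k\rho)}{K_0(kR)}-h_1\big|_{R}\frac{K_1(k\rho)}{K_1(kR)}-h_2,\qquad X=u_1\big|_{R}\frac{K_1(k\rho)}{K_1(kR)}+u_2 .$$

Our trial functions are

$$v_\pm=\Phi/L\pm ikX+Q_{\pm k},\qquad Q_k=P(e^{-ikz}-1+ikz). \tag{14}$$

They equal $e^{\mp ik(z-n)}$ on $D_n$, as required.

An exterior harmonic $f(\theta)K_\nu(k\rho)/K_\nu(kR)$ contributes $\lambda_\nu\oint\epsilon_bfw$ to $S(\cdot,w)$, where $\lambda_\nu=-kRK_\nu'(kR)/K_\nu(kR)$. The static dipole contributes to the Dirichlet form in the same way, with $\lambda_1$ replaced by $1$. The power series of the Bessel functions give

$$\lambda_0L'=1-\tfrac12k^2R^2(L'+1)+O(k^2/L),\qquad\lambda_1=1+k^2R^2L'+O(k^2). \tag{15}$$

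To estimate $E_+$, take $w\in H$ with $\|w\|_k=1$. By Eq. (12),

$$S(\Phi,w)=2\pi(\lambda_0L'-1)\langle w\rangle-(\lambda_1-1)\oint\epsilon_bh_1w+k^2\int_{\rm in}\epsilon\Phi w-k^2\int_{\rm out}\epsilon_bh_2w=O(k).$$

In the same way, Eq. (13) gives $S(X,w)=-\int_{\rm in}\epsilon\,\partial_zw+O(k)$. In the exterior part of $T$, the $z$-independent harmonics drop out and the derivative can be moved onto $w$. Using also Eq. (8), we find

$$T(\Phi,w)=L\int_{\rm in}\epsilon\,\partial_zw+O(1),\qquad T(X,w)=O(1),\qquad B_k(Q_k,w)=O(k^2).$$

The two terms containing $\int_{\rm in}\epsilon\,\partial_zw$ cancel in $B_k(v_+,w)$. The calculation for $E_-$ differs only in the sign of $i$. Hence

$$E_\pm\lesssim|k/L| . \tag{16}$$

It remains to evaluate $B_k(v_+,v_-)$. Since $S$ is symmetric and $T$ is antisymmetric,

$$B_k(v_+,v_-)=\frac{S(\Phi,\Phi)}{L^2}+k^2S(X,X)+\frac{2k^2}{L}T(\Phi,X)+I_0+\frac{I_1}{L}, \tag{17}$$

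where the terms containing $Q_{\pm k}$ are

$$I_0=B_k(Q_k,1-iku)+B_k(1+iku,Q_{-k})+B_k(Q_k,Q_{-k}),\qquad I_1=-B_k(Q_k,h)-B_k(h,Q_{-k}).$$

Orthogonality of the exterior harmonics gives

$$S(\Phi,\Phi)=2\pi\ell+2\pi\lambda_0L'^2+(\lambda_1-1)\oint\epsilon_bh_1^2+k^2\int_{\rm in}\epsilon(L-h)^2+O(k^2).$$

Inserting Eq. (15), and treating the other terms in the same way, we obtain

$$\begin{aligned}
S(\Phi,\Phi)&=2\pi L+k^2L^2\Big(\int_{\rm in}\epsilon-\pi R^2\Big)+\beta_1k^2L+O(k^2),\\
S(X,X)&=\int\epsilon|\nabla u|^2+O(k^2L),\\
T(\Phi,X)&=L\int_{\rm in}\epsilon\,\partial_zu-\beta_2,\\
I_1&=\beta_3k^2+O(k^3).
\end{aligned} \tag{18}$$

The three constants are real, and are $O(1)$ by Eq. (8) and the bounds on $\hat h$ and $Z$:

$$\beta_1=\pi R^2(2\ell-1)+R^2\oint\epsilon_bh_1^2-2\int_{\rm in}\epsilon h,$$

$$\beta_2=\int_{\rm in}\epsilon\,(h\,\partial_zu-u\,\partial_zh)-2\int_{\rm out}\epsilon_bu_2\,\partial_zh,\qquad\beta_3=\int\epsilon\nabla h\cdot\nabla P(z^2).$$

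By Eq. (3), the pure $k^2$ contributions of the first three terms of Eq. (17) add up to exactly $4\pi Ck^2$.

The term $I_0$ contains the junction energy and needs a separate argument. It is an entire even function of $k$ with no terms of order below $k^3$, so its Taylor series starts at $k^4$. Furthermore,

$$1+iku+Q_k=V_k+\big(1-P(1)-ikZ\big),$$

and the function in parentheses is bounded in $H_0$. The core part of $B_k(1+iku,1-iku)$ equals $k^2\int_{\rm in}\epsilon|\nabla\chi|^2+k^4\int_{\rm in}\epsilon u^2$. Equations (8) and (9) therefore show that

$$I_0(k)+k^2\int_{\rm in}\epsilon|\nabla\chi|^2-8\pi C_1(1-\cos k)=O(1)$$

throughout the disk $|k|\le1$. Cauchy's estimate for the coefficient of $k^2$ gives $\int_{\rm in}\epsilon|\nabla\chi|^2=4\pi C_1+O(1)$. The estimate for the rest of the Taylor series then gives

$$C=C_1+O(1),\qquad I_0=4\pi C\left[2(1-\cos k)-k^2\right]+O(k^4). \tag{19}$$

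Put $J(k)=2C(1-\cos k)$ and $4\pi\beta=\beta_1-2\beta_2+\beta_3$. Combining Eqs. (10), (11) and (16)–(19), we have proved that in $\Delta$

$$c(k)=J(k)+O(1), \tag{20}$$

$$c(k)=J(k)+\frac1{2L}+\frac{\beta k^2}{L}+O\!\left(\frac{k^2}{L^2}\right),\qquad|k|\le k_1, \tag{21}$$

with $\beta=O(1)$. The remainders stay bounded as $C\to\infty$. The first Fourier coefficient of Eq. (20) confirms that $C$ is the nearest-neighbor capacitance up to $O(a)$.

We can now state the main result. In ordinary units, define

$$U_*(r)=\frac{e^2}{\bar\epsilon}\int_0^\infty\frac{\exp(-qr)\,dq}{\left[1-2j(q)\ln(k_o/q)\right]^2+\pi^2j(q)^2},\qquad j(q)=m_o^2\sinh^2\frac{qa}2 . \tag{22}$$

*If $m_o$ exceeds a constant depending only on $R/a$, $b/a$ and $\epsilon_{\max}$, then for all $r=0,a,2a,\dots$*

$$|U(r)-U_*(r)|\lesssim\frac{e^2a^2}{\bar\epsilon}\,\frac{\ln[k_o(r+\xi)]}{(r+\xi)^3}, \tag{23}$$

$$\left|\frac{U(r)}{U_*(r)}-1\right|\lesssim\frac1{m_o^2}. \tag{24}$$

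To prove this, put $c_*=J+1/2L$. In $\Delta$ we have $\tan\arg\sin(k/2)=\tanh(q/2)/\tan(p/2)\le\delta$. For $|k|\le k_1$, both terms of $c_*$ therefore have arguments between $0$ and $1/2$, and

$$|c_*|\gtrsim C|k|^2+1/|L|.$$

For large $C$, Eq. (21) gives the same bound for $|c|$. For $|k|\ge k_1$, Eq. (20) gives $1/c=1/J+O(C^{-2})$. Thus $c$ has no zeros in $\Delta$.

By symmetry, $c$ is real on the line $p=\pi$, so the vertical side of $\Delta$ contributes nothing to the real part in Eq. (5). We may therefore integrate along the segment from $0$ to $\pi(1+i\delta)$. On this segment, replace $c$ by $c_*$ for $|k|<k_1$, and by $J$ for $|k|>k_1$. For some constant $\mu>0$, the error is at most of order

$$\int_0^{k_1}\frac{s^2L(s)\,e^{-\mu sm}}{[1+Cs^2L(s)]^2}\,ds+\frac{e^{-\mu m}}{C^2}. \tag{25}$$

For $m\ge\xi$, dropping the denominator bounds the integral by $O(m^{-3}\ln k_om)$. For $m\le\xi$, drop the exponential and split the integral at $s=1/\xi$. The two parts are $O(\Lambda/\xi^3)$ and $O(\xi/C^2\Lambda)$, which are of the same order because $\xi^2=2C\Lambda$. Finally, $C^{-2}=4\Lambda^2/\xi^4$. Hence the error (25) obeys the bound (23).

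Next we move the first part of the path to the imaginary axis. In the quarter disk $|k|\le k_1$, $0<\arg k\le\pi/2$, we have $0\le\arg J\le\pi$ and $-\pi/2<\arg L<0$. The product $JL$ is thus never negative, and $1/c_*=2L/(1+2JL)$ has no poles there. On the connecting arc, $c_*$ may be replaced by $J$ within the error (25).

The resulting integral of $e^{ikm}/J$ from $ik_1$ to $\pi(1+i\delta)$ has zero real part. Indeed, for $m\ge0$ its path can be pushed up along the lines $p=0$ and $p=\pi$, where the integrand is real and $dk$ is imaginary. On the remaining segment $k=iq$ we have $J=-j$ and $L=L(q)-i\pi/2$, so that

$$-\frac1\pi\,{\rm Im}\,\frac1{c_*(iq)}=W(q)\equiv\frac1{[1-2jL(q)]^2+\pi^2j^2}.$$

This segment contributes $\int_0^{k_1}We^{-qm}dq$. Since $W\le(\pi j)^{-2}$, extending the integral to infinity again costs no more than (25). This proves Eq. (23).

For the relative error, put $t=q\xi$ and $y=2jL(q)$. Then

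$$\frac1W=(1-y)^2+\frac{\pi^2y^2}{4L^2},\qquad y=t^2\Big(1-\frac{\ln t}\Lambda\Big)\big[1+O(\xi^{-2})\big]\quad\text{for }t\le1. \tag{26}$$

For $t\le1$ we have $L\ge\Lambda$ and $0<y\le1+O(\xi^{-2})$. Hence $W\ge1+y/2$ there when $C$ is large. Consequently $U_*\ge(1-e^{-m/\xi})/m\ge1/(m+\xi)$, and the relative error is $O(\Lambda/\xi^2)=O(m_o^{-2})$. This proves Eq. (24).

Let us now examine the limits of $U$. At large distances the result holds for every array, whether or not $C$ is large; in this paragraph the constants may depend on the array. Equation (21) gives

$$1/c=2L-4Ck^2L^2-4\beta k^2L+O(k^2).$$

Since also $c>0$ on $(0,\pi]$, there are no zeros of $c$ in a sufficiently thin triangle. On its upper side, the remainder contributes $O(m^{-3})$ to Eq. (5). The integral of the explicit terms can be extended to infinity, with exponentially small error, and rotated to the imaginary axis. It becomes $\int_0^\infty[1+4Cq^2L(q)+2\beta q^2]e^{-qm}dq$. In ordinary units,

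$$U(r)=\frac{e^2}{\bar\epsilon r}\left[1+\frac{8Ca}{\bar\epsilon r^2}\ln\frac ra+O(r^{-2})\right],\qquad r\to\infty. \tag{27}$$

If $\epsilon\ge\epsilon_b$ outside the islands, Eq. (3) gives $4\pi Ca^2\ge\int\epsilon_b|\nabla(\chi-z)|^2>0$. Thus *every array in free space, or on top of a flat substrate, approaches the Coulomb law from above.*

By Eq. (27), the difference $U(m)-1/m$ is summable. Letting $k\to0$ in Eq. (21), and using $\sum_{m\ge1}m^{-1}\cos km=-\ln[2\sin(k/2)]$, we obtain the exact sum rule

$$U(0)+2\sum_{m=1}^\infty\left[U(ma)-\frac{e^2}{\bar\epsilon ma}\right]=\frac{2e^2}{\bar\epsilon a}\ln(k_oa). \tag{28}$$

Its right-hand side does not contain $C$. At fixed $\rho_o$, any additional screening near the charge is therefore exactly compensated by an excess elsewhere, which explains the hump.

From now on we again take $C$ large, and write $x=m/\xi$. Near the center of the soliton, compare $c_*$ on the real axis with the tridiagonal expression $c_t=J+1/2\Lambda=C[4\sin^2(k/2)+\xi^{-2}]$. For $k\le k_1$ we have

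$$\left|\frac1{c_*}-\frac1{c_t}\right|\le\frac{|\ln k\xi|}{\Lambda c_t}\lesssim\frac{|\ln k\xi|}{1+k^2\xi^2},$$

whose integral is $O(1/\xi)$. The other errors in replacing $c$ by $c_t$ are bounded by (25) with $m=0$. The transform of $1/c_t$ is $e^{-\sigma m}/(2C\sinh\sigma)$, where $2\sinh(\sigma/2)=1/\xi$. Hence

$$U(m)=\frac1\xi\left[\Lambda e^{-x}+O(1)\right]. \tag{29}$$

To find where the hump begins, note from Eq. (26) that $W\gtrsim\Lambda^2$ for $1-1/\Lambda\le t\le1$. We also have $W\ge1+y/2$ for $t\le1$, and $W\ge0$ everywhere. For some constant $\mu'>0$, therefore,

$$\xi\Big(U_*-\frac1m\Big)\ge\frac12\int_0^{1/2}y\,e^{-tx}dt+e^{-x}\Big(\mu'\Lambda-\frac1x\Big).$$

For $x\ge1/(\mu'\Lambda)$ the last term is nonnegative. Keeping only $t\le1/(2+2x)$ in the integral then gives

$$U_*-1/m\gtrsim C\,\frac{\ln[k_o(m+\xi)]}{(m+\xi)^3},$$

which exceeds the error (23) when $C$ is large. For smaller $x$, Eq. (29) gives $mU=\Lambda x[1+O(1/\Lambda)]$. Thus $U$ crosses the Coulomb law at

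$$r_\times=(\xi/\Lambda)\,[1+O(1/\Lambda)],$$

and stays above it at *all* distances beyond this narrow interval.

For $x\ge1$, the range $t\ge1/2$ contributes at most $e^{-x/2}U_*(0)\lesssim\Lambda e^{-x/2}/\xi$ to $U_*$. In the range $t\le1/2$ we have $y\le1/3$ and $W=1+2y+O(y^2)$. Hence $mU\lesssim1+\Lambda xe^{-x/2}$, and the maximum of $mU$ lies at bounded $x$. Equation (29) then gives the height of the hump:

$$\max_r\frac{\bar\epsilon\,rU(r)}{e^2}=\Lambda\exp(-1)+O(1),\qquad r_{\max}=\xi\,[1+O(\Lambda^{-1/2})]. \tag{30}$$

Since $\Lambda\sim\ln m_o$, the ratio to the Coulomb law grows without bound.

The same splitting shows that no choice of parameters makes Eq. (1) comparably accurate. At the integer $m$ nearest to $3\xi\ln\Lambda$, it gives

$$mU=1+\frac{4+o(1)}{x^2},\qquad m_o\to\infty.$$

Suppose that the uniform relative error of Eq. (1) tends to zero along a sequence $m_o\to\infty$. Comparison with Eq. (29) at $m=\lfloor\xi\rfloor$ and $m=2\lfloor\xi\rfloor$ forces $r_a/\xi\to1$ and $A\xi/\Lambda\to1$. At $x\simeq3\ln\Lambda$ we then have $mU_a\le1+\Lambda^{-2+o(1)}$. For any $A$, $r_a$ and $g$, it follows that

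$$\sup_m\left|\frac{U_a}{U}-1\right|\ge\frac{4/9-o(1)}{(\ln\ln m_o)^2}. \tag{31}$$

This applies to the formulas of both Ref. [4] and Ref. [10], and should be compared with Eq. (24).

Our expansion also determines the capacitance matrix itself. For $m\ge2$ the term $J$ does not contribute to the Fourier coefficients of $c$. Applying the same contour deformation to $c-J$ gives, in ordinary units,

$$-C_{0m}=\bar\epsilon a\left[\int_0^\infty\frac{\exp(-sm)\,ds}{4\ln^2(k_oa/s)+\pi^2}+O(m^{-3})\right]. \tag{32}$$

For periodic chains, this refines the $1/(m\ln^2m)$ law of Refs. [10–12] to all orders in $1/\ln m$, uniformly in the gap.

As a check, consider the geometries of Ref. [4]: a straight prism in free space, cut into islands by transverse gaps of width $d$. The spaces $H_0$ shrink as $d\to0$, and by Eq. (12) the functions $\hat h$ are orthogonal projections of one fixed function onto them. They therefore converge in energy to the solution for the uncut prism. Hence $\rho_o$ tends to the logarithmic capacity of the cross section.

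For a square of side $a$, this capacity is $\Gamma(1/4)^2a/4\pi^{3/2}\simeq0.590a$ [15]. For a circle of equal area it is $0.564a$. The logarithm in Eq. (22) differs between the two by only $0.045$, which accounts for the close agreement reported in Ref. [4]. The fitting parameter $\kappa=m_oa/r_a$ of that work corresponds to $(2/\Lambda)^{1/2}$. For the circular section, Eq. (4) gives $\kappa\simeq1.1$ at $m_o=3$ and $\kappa\simeq0.8$ at $m_o=10$, consistent with the slowly varying values near unity found there.

The circular section also shows that the bound (23) is attained. Take $\epsilon=1$, radius $\rho_c$, and islands centered at $z=n$. As $d\to0$, we have $C\to\infty$ and $h\to\max\{0,\ln(\rho/\rho_c)\}$. By Eq. (8), this limit may be substituted for $h$ in $\beta_1,\beta_2,\beta_3$ with error $o(1)$. We find

$$\beta_1\to-\pi\rho_c^2,\qquad\beta_2\to0,\qquad\beta_3\to-2\pi\int_{-1/2}^{1/2}z^2dz,$$

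so that $\beta\to-\rho_c^2/4-1/24$. The contour argument gives $U(0)-U_*(0)=\pi^{-1}\int_0^{k_1}(1/c-1/c_*)\,dk+O(C^{-2})$. Put $t=k\xi$ and use Eq. (21). Dominated convergence, with a majorant proportional to $(1+|\ln t|)/(1+t^2)$, yields

$$U(0)-U_*(0)\sim-\frac{4\beta\Lambda}{\pi\xi^3}\int_0^\infty\frac{t^2\,dt}{(1+t^2)^2}\sim\Big(\frac{\rho_c^2}4+\frac1{24}\Big)\frac{\Lambda}{\xi^3}.$$

In conclusion, the electron-electron interaction in a periodic linear array is given at all distances by Eq. (22), with relative error $O(m_o^{-2})$, for any island shape within the stated bounds. The Coulomb tail (27) and the sum rule (28) hold without the condition $m_o\gg1$. To apply the formula to a particular device, one needs only the two single-period problems (2) and (3), and no inversion of a large capacitance matrix. We have not evaluated the numerical constants in Eqs. (23) and (24), so these bounds do not certify a definite accuracy at $m_o\simeq3$. They are most useful for arrays with large solitons, such as the stacked junctions suggested in Ref. [4].

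---

[1] D. V. Averin and K. K. Likharev, in *Mesoscopic Phenomena in Solids*, edited by B. L. Altshuler, P. A. Lee, and R. A. Webb (Elsevier, Amsterdam, 1991), p. 173.

[2] *Single Charge Tunneling*, edited by H. Grabert and M. H. Devoret (Plenum, New York, 1992).

[3] K. K. Likharev, N. S. Bakhvalov, G. S. Kazacha, and S. I. Serdyukova, IEEE Trans. Magn. **25**, 1436 (1989).

[4] K. K. Likharev and K. A. Matsuoka, Appl. Phys. Lett. **67**, 3037 (1995); arXiv:cond-mat/9510018.

[5] C. B. Whan, J. White, and T. P. Orlando, Appl. Phys. Lett. **68**, 2996 (1996); arXiv:cond-mat/9607100.

[6] L. V. Keldysh, Phys. Status Solidi A **164**, 3 (1997).

[7] S. Teber, J. Stat. Mech. P07001 (2005); arXiv:cond-mat/0501662.

[8] A. Kamenev, J. Zhang, A. I. Larkin, and B. I. Shklovskii, Physica A **359**, 129 (2006).

[9] J. van den Brink and G. A. Sawatzky, Europhys. Lett. **50**, 447 (2000); arXiv:cond-mat/9802132.

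[10] A. S. Ioselevich and V. V. Sivak, Phys. Rev. B **92**, 224203 (2015); arXiv:1509.08596, Sec. III.

[11] H. Ammari, S. Barandun, J. Qiu, and A. Uhlmann, arXiv:2607.04971 (2026).

[12] H. Ammari and C. Thalhammer, arXiv:2611.16978 (2026).

[13] J. M. Combes and L. Thomas, Commun. Math. Phys. **34**, 251 (1973).

[14] C. Conca and M. Vanninathan, SIAM J. Appl. Math. **57**, 1639 (1997).

[15] T. Ransford, *Potential Theory in the Complex Plane* (Cambridge University Press, Cambridge, 1995), Chap. 5.
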